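\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GDoF}{\mathsf{GDoF}}
\newcommand{\GNDT}{\mathsf{GNDT}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RMN}{R_{\mathrm{MN}}}
\newcommand{\rnd}[1]{\left\lfloor #1 \right\rceil}
\allowdisplaybreaks

\begin{document}
\title{Generalized Degrees of Freedom of the Cache-Aided MISO Broadcast Channel to Within a Factor of $8/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric cache-aided MISO broadcast channel with $K$ users, $N\ge K$ files, cross-link strength $\alpha$ and CSIT quality $\beta$. Piovano, Joudeh and Clerckx characterized its generalized degrees of freedom (GDoF) to within a factor of $12$. We reduce this factor to $1+\frac35(\alpha-\beta)\le\frac85$, with no restriction on placement or delivery. We also find the exact GDoF when caches may code within each file but not across files. The proof has two parts. First, we show that the GDoF is an explicit function of the optimal memory-load tradeoff of the shared-link network. Second, we prove a new converse for that network, which for $N\ge K$ lowers its best known multiplicative gap from $2.00884$ to $8/5$.
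\end{abstract}

\section{Introduction}
In the shared-link network of Maddah-Ali and Niesen (MN) \cite{MN}, a server with $N$ files broadcasts to $K$ users, each of which has filled a cache before the demands are known. For $N\ge K$, the MN scheme is optimal among schemes with uncoded placement \cite{WTP,YMA1}. For arbitrary placement, the optimal load is known in general only up to a constant factor. This factor was $12$ in \cite{MN}. It was lowered in \cite{WLG,GR,WBW}, and Yu, Maddah-Ali and Avestimehr \cite{YMA2} brought it to $2.00884$, and to $2$ when $N\ge K(K+1)/2$. To our knowledge these are still the best general guarantees; see \cite{Tun} for a recent account.

\subsection{The Cache-Aided MISO Broadcast Channel}
When the shared link is replaced by a multiple-input single-output broadcast channel (MISO BC), the value of caching depends on the channel state information at the transmitter (CSIT). Piovano, Joudeh and Clerckx \cite{PJC} treated the symmetric channel with arbitrary levels of cross-link strength and CSIT quality. They characterized its GDoF to within a factor of $12$, by combining a cut-set argument with the aligned image sets bounds of \cite{DJ,DYJ}, and they asked whether the factor can be reduced.

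Sharper results are available in neighbouring models. With delayed CSIT in addition to partial current CSIT, Zhang and Elia \cite{ZE} obtained a factor of $4$. When some users supply perfect CSIT and the others only finite precision CSIT, Bazco-Nogueras and Elia \cite{BE} obtained the exact tradeoff under uncoded placement and a factor of $2.01$ in general. Cao \emph{et al.} \cite{Cao} solved the two-user network with one shared and two private noiseless links.

\subsection{Main Contributions and Organization}
We work in the centralized setting of \cite{PJC} and prove the following.
\begin{enumerate}
\item The GDoF is characterized to within a factor of $1+\frac35(\alpha-\beta)\le\frac85$ for all $N\ge K$ and all cache sizes.
\item The GDoF is characterized exactly for placements that treat each file separately, whether linearly or not.
\item The GDoF is determined exactly by the shared-link tradeoff, so separating caching from the physical layer loses nothing.
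\end{enumerate}
Transferring the bounds of \cite{YMA2} through the third result would give a factor of $2.00884$. To go below $2$, we prove a new outer bound for the shared-link network itself.

Section \ref{sec:setting} gives the model and Section \ref{sec:main} states the results. Section \ref{sec:outer} proves the outer bound. Section \ref{sec:equiv} proves the equivalence with the shared-link network. Section \ref{sec:gdof} combines the two, and Section \ref{sec:concl} concludes.

\section{Problem Setting}\label{sec:setting}
Write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms are to base $2$. The library $\W=(W_1,\dots,W_N)$ consists of $N\ge K$ independent uniform files of $F$ bits. User $k$ stores a function $U_k$ of $\W$ that occupies $MF$ bits, and $\mu=M/N$. It later requests $W_{d_k}$, and we write $\dv=(d_1,\dots,d_K)$.

A placement is \emph{file-wise} if $U_k=(\phi_{k1}(W_1),\dots,\phi_{kN}(W_N))$ for some functions $\phi_{kn}$, which are otherwise arbitrary. Uncoded placement and MDS-coded placement of individual files are special cases.

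\subsection{Physical Channel}
In channel use $t\in[T]$, user $k$ receives
\begin{equation}\label{eq:channel}
Y_k(t)=\sqrt{P}\,G_{kk}(t)X_k(t)+\sum_{j\ne k}\sqrt{P^{\alpha}}\,G_{kj}(t)X_j(t)+Z_k(t).
\end{equation}
Here $\E|X_j(t)|^2\le1$, the noise is i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$, and the coefficients $\G=\{G_{kj}(t)\}$ are bounded away from zero and infinity. They decompose as
\[
G_{kj}(t)=\hat G_{kj}(t)+\sqrt{P^{-\beta}}\,\tilde G_{kj}(t),\qquad 0\le\beta\le\alpha\le1 .
\]
As in \cite{PJC}, the estimates $\hat G_{kj}(t)$ are fixed system parameters known to the transmitter, and the receivers know $\G$. The inputs are functions of $\W$, $\dv$ and the estimates.

The errors $\tilde G_{kj}(t)$ are independent of the files and the noise, and they have \emph{bounded density}. This means that any $n$ of them have a conditional joint density, given the others, of at most $f_{\max}^n$. None of these constants depends on $P$ or $T$. Throughout,
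\[
\delta=\alpha-\beta .
\]

\subsection{Performance Measures}
The capacity $C(P)$ is the supremum of the rates $KF/T$ at which the error probability vanishes for every user and every demand. The GDoF and the generalized normalized delivery time are
\[
\GDoF=\lim_{P\to\infty}\frac{C(P)}{\log P},\qquad \GNDT=\frac{K}{\GDoF}.
\]
Our converse needs only that the error probability averaged over the estimation errors vanishes. It therefore covers the worst-case criterion of \cite{PJC}.

\subsection{The Shared-Link Network}
In the shared-link network, all users observe one noiseless message $S_{\dv}$ of $RF$ bits. Let $R^\star(\mu)$ be the infimum of the loads $R$ for which the error probability vanishes as $F\to\infty$, for every user and demand. Let $R^\star_{\mathrm{fw}}(\mu)$ be the same infimum over file-wise placements.

Both functions are non-increasing, convex by memory sharing, and zero for $\mu\ge1$. They lie between the cut-set bound $K(1-N\mu)$ and $K$, so they are continuous on $[0,\infty)$.

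The MN scheme \cite{MN} is file-wise. It achieves the piecewise linear function $\RMN$ through the points $\big(\frac rK,\frac{K-r}{r+1}\big)$, $r=0,\dots,K$. For $\mu\in[0,1]$,
\begin{equation}\label{eq:MN}
\RMN(\mu)=\max_{n\in[K]}(a_n-b_n\mu),\qquad a_n=\frac{2K-n+1}{n+1},\quad b_n=\frac{K(K+1)}{n(n+1)} .
\end{equation}
The $n$-th line attains the maximum when $n-1\le K\mu\le n$. Note that $1\le a_n\le K$.

\section{Main Results and Insights}\label{sec:main}
In this section $\mu\in[0,1)$, since nothing needs to be sent when $\mu=1$.

\subsection{GDoF Characterization}
Define
\begin{equation}\label{eq:ach}
\GNDT_{\mathrm A}=\max_{n\in[K]}\frac{a_n-b_n\mu}{\delta+(1-\delta)a_n},\qquad \GDoF_{\mathrm A}=\frac{K}{\GNDT_{\mathrm A}} .
\end{equation}

\begin{theorem}\label{th:main}
For all $N\ge K$, $\mu\in[0,1)$ and $0\le\beta\le\alpha\le1$,
\[
\GDoF_{\mathrm A}\le\GDoF\le\Big(1+\frac35(\alpha-\beta)\Big)\GDoF_{\mathrm A}\le\frac85\,\GDoF_{\mathrm A}.
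\]
\end{theorem}

\begin{theorem}\label{th:fw}
For the same parameters, the optimal GDoF under file-wise placement equals $\GDoF_{\mathrm A}$.
\end{theorem}

The centralized scheme of \cite{PJC} is file-wise, so $\GDoF_{\mathrm A}$ is never below the GDoF in \cite[Th.~1]{PJC}. It can be strictly larger. For $K=4$, $\mu=1/4$ and $\delta=1/2$, the delivery time drops from $1$ to $9/10$. The gain comes from leaving uncached the part of each file that will be sent privately, an idea used in \cite{ZE}. Theorem \ref{th:fw} shows that any further gain requires coding across files during placement.

\subsection{Equivalence With the Shared-Link Network}
Let $\Lambda(f)=fR^\star(\mu/f)$ for $f>0$, and $\Lambda(f)=0$ for $f\le0$. This is the optimal shared-link load when every file is shrunk to a fraction $f$ of its size and the caches are unchanged. The function $\Lambda$ is continuous and non-decreasing.

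\begin{theorem}\label{th:equiv}
The limit defining the GDoF exists, and $\GNDT=\tau^\star$, where
\begin{equation}\label{eq:equiv}
\tau^\star=\min\big\{\tau\ge0:\ \delta\tau\ge\Lambda\big(1-(1-\delta)\tau\big)\big\}.
\end{equation}
The same holds under file-wise placement, with $R^\star_{\mathrm{fw}}$ in place of $R^\star$.
\end{theorem}

At $\delta=1$, the theorem gives $\GNDT=R^\star(\mu)$. Thus, with equally strong links and finite precision CSIT, the MISO BC has exactly the shared-link tradeoff. This was shown in \cite{PJC} up to a constant factor. It also follows that no uniform gap for the MISO BC can be smaller than the gap for the shared link.

\section{Outer Bound}\label{sec:outer}
\begin{theorem}\label{th:outer}
Let $N\ge K$, $\mu\in[0,1]$ and $m=\frac{K+1}{K\mu+1}$. Then
\begin{align}
R^\star(\mu)&\ge\max\Big\{\frac{16}{25}(m-1),\ \frac23m-1\Big\},\label{eq:o1}\\
R^\star(\mu)&\ge\frac58\,\RMN(\mu),\label{eq:o2}\\
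R^\star_{\mathrm{fw}}(\mu)&=\RMN(\mu).\label{eq:o3}
\end{align}
\end{theorem}

When $K\mu$ is an integer, $\RMN=m-1$, so the shared-link gap is at most $25/16$. When $K\mu\to\infty$ and $\mu\to0$, it is at most $3/2+o(1)$.

The proof reveals caches one at a time and tracks two quantities.
\begin{enumerate}[(a)]
\item The first is a bound on the remaining entropy of a message. It decreases by the conditional entropy of one file at each step.
\item The second is the area under the curve that gives the remaining entropy of the library as files are revealed. It decreases because a cache must allow decoding for many staggered demands.
\end{enumerate}
Each quantity must fall quickly when the other is small, and this yields a recursion for their product. We prove \eqref{eq:o1} and \eqref{eq:o3} here. Appendix \ref{app:gap} deduces \eqref{eq:o2} from \eqref{eq:o1} and a bound of \cite{YMA2}.

\subsection{Averaged Entropies}
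Take a sequence of shared-link codes with load at most $R$ and vanishing error probability. Divide all entropies by $F$, and pass to a subsequence along which the finitely many joint entropies converge. In this section $H$ denotes these limits, which obey all Shannon inequalities. The files are independent with entropy $1$, the caches and messages are functions of $\W$, and
\[
H(U_k)\le M,\qquad H(S_{\dv})\le R,\qquad H(W_{d_k}\mid S_{\dv},U_k)=0 .
\]
The last equality is Fano's inequality.

Relabelling the users and files gives another valid code. Let $\bar H$ denote the average of $H$ over all $K!\,N!$ relabellings. For $0\le g\le K$ and $0\le i\le N$, put
\[
\psi_g(i)=\bar H(\W\mid U_{[g]},W_{[i]}).
\]
The difference $\psi_g(i)-\psi_g(i+1)=\bar H(W_{i+1}\mid U_{[g]},W_{[i]})$ is non-negative. It is non-increasing in $i$, by symmetry and because conditioning reduces entropy.

Extend $\psi_g$ to real arguments by linear interpolation, and by zero beyond $N$. Also put $\psi_0(y)=N-y$ for $y<0$. Each $\psi_g$ is then convex and non-increasing. For $g<K$, let $z_g=\psi_g-\psi_{g+1}$ on $[0,\infty)$. At integers $i\le N$,
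\begin{equation}\label{eq:z}
z_g(i)=\bar H(U_k\mid U_{[g]},W_{[i]})\in[0,M]\qquad\text{for every }k>g .
\end{equation}
Since $\psi_0(y)=(N-y)^+$, it follows that
\begin{equation}\label{eq:psi}
\psi_g(y)\ge N-y-gM .
\end{equation}
Finally, define
\[
e_0=1,\qquad e_g=\psi_g(g-1)-\psi_g(g)\ \ (g\ge1),\qquad h_{-1}=R+1,\qquad h_g=h_{g-1}-e_g\ \ (g\ge0).
\]
In particular, $h_0=R$.

\begin{lemma}\label{lem:chain}
If $d_j=j$ for all $j\le g$, then $\bar H(S_{\dv}\mid U_{[g]},W_{[g]})\le h_g$. In particular, $h_g\ge0$.
\end{lemma}
\begin{proof}
For $j\le g$, user $j$ decodes $W_j$, so
\[
\bar H(S_{\dv}\mid U_{[j-1]},W_{[j-1]})\ge\bar H(S_{\dv}\mid U_{[j]},W_{[j-1]})=e_j+\bar H(S_{\dv}\mid U_{[j]},W_{[j]}).
\]
Sum over $j\le g$ and use $\bar H(S_{\dv})\le R$.
\end{proof}

\subsection{Staggered Demands}
\begin{lemma}\label{lem:stag}
Let $0\le g<K$. Let $q\ge1$ and $y\ge g$ be integers with $y+(K-g)q\ge N$. Then, for every integer $n\ge0$,
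\begin{equation}\label{eq:stag}
\sum_{k\ge0}z_g(y+kq)\ \ge\ \sum_{\ell=1}^{n}\Big[\psi_g\big(y+(\ell-1)q\big)-\ell q\,h_g\Big].
\end{equation}
\end{lemma}
\begin{proof}
Treat files with index above $N$ as constants. Put $p_k=y+kq$ for $0\le k<K-g$. Consider $nq$ demands with messages $S_1,\dots,S_{nq}$. In the $s$-th demand, each user $j\le g$ requests file $j$. User $g+1+k$ requests file $p_k+s$, or any file if $p_k+s>N$. Let
\[
V_s=(U_{[g]},W_{[g]},S_1,\dots,S_s).
\]

Fix $k$ and write $U=U_{g+1+k}$. Since $U$ and $S_s$ determine $W_{p_k+s}$,
\begin{align*}
H(U\mid W_{[p_k+s-1]},V_{s-1})&\ge H(U\mid W_{[p_k+s-1]},V_s)\\
&=H(W_{p_k+s}\mid W_{[p_k+s-1]},V_s)+H(U\mid W_{[p_k+s]},V_s).
\end{align*}
Telescoping in $s$ and summing over $k$ gives
\begin{equation}\label{eq:tele}
\sum_{k=0}^{K-g-1}H(U_{g+1+k}\mid U_{[g]},W_{[p_k]})\ge\sum_{k=0}^{K-g-1}\sum_{s=1}^{nq}H(W_{p_k+s}\mid W_{[p_k+s-1]},V_s).
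\end{equation}

Fix $\ell\in[n]$ and consider the terms with $(\ell-1)q<s\le\ell q$. Replacing $V_s$ by $V_{\ell q}$ does not increase them. In these terms, the index $p_k+s$ takes each integer value in $(y+(\ell-1)q,\,N]$ exactly once, because $y+(K-g)q\ge N$. By the chain rule, their sum is at least
\[
H(\W\mid W_{[y+(\ell-1)q]},V_{\ell q})\ge H(\W\mid U_{[g]},W_{[y+(\ell-1)q]})-\sum_{s=1}^{\ell q}H(S_s\mid U_{[g]},W_{[g]}).
\]
Now average over relabellings. Apply \eqref{eq:z} to the left side of \eqref{eq:tele}, and Lemma \ref{lem:chain} to the messages.
\end{proof}

\begin{proof}[Proof of \eqref{eq:o3}]
Under file-wise placement, $H(U_1\mid W_{[i]})$ is a sum of one term for each unrevealed file. Hence $z_0(i)\le(N-i)\mu$ for $i\le N$. Lemma \ref{lem:stag} with $g=0$, $q=1$ and $y=N-K$ gives, for $n\in[K]$,
\[
\frac{K(K+1)}2\,\mu\ge\sum_{\ell=1}^n(K-\ell+1-\ell R)=\frac{n(2K-n+1)}2-\frac{n(n+1)}2R .
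\]
This is $R\ge a_n-b_n\mu$. The MN scheme attains the largest of these bounds.
\end{proof}

\subsection{A Product Recursion}
We return to arbitrary placement. Let $c=N/K\ge1$, and for $0\le g\le K$ define
\[
A_g=\psi_g\big((g-1)c\big),\qquad J_g=2\int_{(g-1)c}^{\infty}\psi_g(y)\,dy .
\]

\begin{lemma}\label{lem:two}
We have $e_gJ_g\ge A_g^2$ for $0\le g\le K$, and $h_{g-1}(J_g-J_{g+1})\ge A_g^2$ for $0\le g<K$.
\end{lemma}
\begin{proof}
For $g\ge1$ we have $(g-1)c\ge g-1$, and by convexity the slope of $\psi_g$ on $[g-1,\infty)$ is at least $-e_g$. The slope of $\psi_0$ is at least $-1$ everywhere. In both cases,
\begin{equation}\label{eq:tangent}
\psi_g\big((g-1)c+v\big)\ge(A_g-e_gv)^+\qquad(v\ge0).
\end{equation}
If $A_g=0$, both claims hold because $J_g\ge J_{g+1}$ and $h_{g-1}\ge0$. Assume $A_g>0$. Then $e_g>0$, because $\psi_g$ vanishes eventually. Integrating \eqref{eq:tangent} proves the first claim.

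For the second claim, take $q=\lceil c\rceil$, so that $c\le q\le2c$. For real $y\ge gc$, we have $\lfloor y\rfloor\ge g$ and
\[
\lfloor y\rfloor+(K-g)q=\lfloor y+(K-g)q\rfloor\ge N .
\]
Thus \eqref{eq:stag} holds at $\lfloor y\rfloor$ and at $\lfloor y\rfloor+1$. Both of its sides are affine between these points, so it holds at $y$.

Fix $u_0\ge0$. For $u\in(0,q]$, apply \eqref{eq:stag} at $y=gc+u$, taking $n$ to be the number of integers $\ell\ge1$ with $u+(\ell-1)q\le u_0$. Integrating over $u$ gives
\begin{equation}\label{eq:int}
\int_{gc}^\infty z_g(y)\,dy\ge\int_0^{u_0}\Big[\psi_g(gc+u)-q\lceil u/q\rceil\,h_g\Big]du .
\end{equation}
Let $\omega(v)=0$ for $0\le v\le c$, and $\omega(v)=q\lceil(v-c)/q\rceil$ for $v>c$. For every $v_0\ge0$, we obtain from \eqref{eq:int} with $u_0=(v_0-c)^+$ and from \eqref{eq:tangent} that
\begin{align*}
J_g-J_{g+1}&=2\int_{(g-1)c}^{gc}\psi_g(y)\,dy+2\int_{gc}^\infty z_g(y)\,dy\\
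&\ge2\int_0^{v_0}\big[A_g-e_gv-h_g\,\omega(v)\big]dv .
\end{align*}
Since $c\ge q/2$, we have $\omega(v)\le q\lceil v/q-\frac12\rceil$. Moreover,
\[
\int_0^{v_0}\Big(v-q\big\lceil v/q-\tfrac12\big\rceil\Big)dv=\tfrac12\operatorname{dist}(v_0,q\mathbb Z)^2\ge0 .
\]
Hence $\int_0^{v_0}\omega\le v_0^2/2$. Using $h_g\ge0$ and $e_g+h_g=h_{g-1}$, we get
\[
J_g-J_{g+1}\ge2v_0A_g-v_0^2h_{g-1}.
\]
Choose $v_0=A_g/h_{g-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:o1}]
Put $Q_g=h_{g-1}J_g$. Since $h_{g-1}\ge e_g$, Lemma \ref{lem:two} gives $Q_g\ge A_g^2$. For $g<K$ and $A_g>0$, it also gives
\[
0\le h_g\le\frac{Q_g-A_g^2}{J_g},\qquad0\le J_{g+1}\le\frac{Q_g-A_g^2}{h_{g-1}} .
\]
Multiplying these inequalities yields
\begin{equation}\label{eq:prod}
Q_{g+1}\le\frac{(Q_g-A_g^2)^2}{Q_g}.
\end{equation}

Let $\sigma=M+c$, so that $\sigma m=N+c$. By \eqref{eq:psi}, $A_g\ge\sigma(m-g)$. Also, $Q_0=(R+1)\sigma^2m^2$. Every integer $g$ with $0\le g<m$ satisfies $g\le K$. For these $g$, define $\rho_g\ge0$ by
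\[
Q_g=\sigma^2(m-g)^2(1+\rho_g).
\]
Then $\rho_0=R$. If $x=m-g>1$, then $g<K$. Since $Q_g\ge A_g^2\ge\sigma^2x^2$, inequality \eqref{eq:prod} implies
\begin{equation}\label{eq:rec}
(x-1)^2(1+\rho_{g+1})\le\frac{x^2\rho_g^2}{1+\rho_g}.
\end{equation}

Suppose that $\lambda\ge0$ is a function that vanishes on $(0,1]$ and satisfies
\begin{equation}\label{eq:sub}
\frac{x^2\lambda(x)^2}{1+\lambda(x)}\le(x-1)^2\big(1+\lambda(x-1)\big)\qquad(x>1).
\end{equation}
The map $\rho\mapsto\rho^2/(1+\rho)$ is increasing on $[0,\infty)$. Backward induction on $g$, using \eqref{eq:rec}, therefore gives $\rho_g\ge\lambda(m-g)$. In particular, $R\ge\lambda(m)$. We check \eqref{eq:sub} for two functions.

First take $\lambda(x)=\kappa(x-1)^+$ with $\kappa=16/25$. Condition \eqref{eq:sub} becomes
\[
\kappa^2x^2\le\big(1+\kappa(x-1)\big)\big(1+\kappa(x-2)^+\big).
\]
It holds at $x=1$, and at $x=2$, where it reads $1.6384\le1.64$. By convexity it holds on $[1,2]$. For $x\ge2$, the right side minus the left side is affine with slope $2\kappa-3\kappa^2>0$, so it stays positive.

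Next take $\lambda(x)=(\frac23x-1)^+$. There is nothing to check for $x\le\frac32$. For larger $x$, we have $1+\lambda(x-1)\ge\frac23(x-1)$, so it suffices that $x(x-\frac32)^2\le(x-1)^3$. This is equivalent to $x\ge\frac43$.
\end{proof}

\subsection{Insights and Relation to Prior Works}
Lemma \ref{lem:chain} is the familiar chain of decoding steps behind the converses in \cite{WLG,WBW,YMA2}. Used alone with a large library, it gives $R\ge\sum_{g\le K}(1-g\mu)^+$. This is about $1/(2\mu)$ when $K\mu$ is large and $\mu$ is small, which is the source of the factor $2$.

Combining several demands in one inequality goes back to \cite{MN}. Lemma \ref{lem:stag} is closest in spirit to \cite[Th.~4]{YMA2}, which establishes the line $a_n-b_n\mu$ for arbitrary placement under a condition that requires roughly $n\ge(K-1)/2$. A single-demand inequality with nested conditioning on files is used in \cite{Tun}, for a different restricted class of placements.

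The new step is to apply Lemma \ref{lem:stag} after every number $g$ of revealed caches and to couple it with Lemma \ref{lem:chain} through $J_g$. Coding across files can keep $\psi_g$ steep near its starting point, which makes $J_g$ small and weakens Lemma \ref{lem:stag}. But a steep $\psi_g$ means a large $e_g$, which strengthens Lemma \ref{lem:chain}. The product $Q_g$ accounts for both possibilities.

\section{Equivalence With the Shared-Link Network}\label{sec:equiv}
This section proves Theorem \ref{th:equiv}. Every step preserves file-wise placement, so both parts of the theorem follow from the same argument. Entropies are now measured in bits.

\subsection{Achievability Scheme}
We use one published result on the physical layer.

\begin{lemma}[{\cite[Lem.~2]{PJC}; see also \cite{DYJ}}]\label{lem:phy}
The channel \eqref{eq:channel} simultaneously supports a message of GDoF $\delta$ decoded by all users and, for each user, a private message of GDoF $1-\delta$.
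\end{lemma}

Let $f=(1-(1-\delta)\tau^\star)^+$. Split every file into a first part of $fF$ bits and a second part of $(1-f)F$ bits.

\subsubsection{Placement phase}
Devote the entire cache to a near-optimal shared-link code for the first parts. If $f\le\mu$, simply store them.

\subsubsection{Delivery phase}
Send the shared-link message, if there is one, as the common message. Send the second part of $W_{d_k}$ as the private message of user $k$.

\subsubsection{Achievable delivery time}
The common load can be made arbitrarily close to $\Lambda(f)\le\delta\tau^\star$ files. Each private load is $1-f\le(1-\delta)\tau^\star$ files. If $\delta=0$, then $f=\mu$ and no common message is needed. If $\delta=1$, no private message is needed. Lemma \ref{lem:phy} therefore gives
\[
\limsup_{P\to\infty}\frac{K\log P}{C(P)}\le\tau^\star .
\]

\subsection{Converse}
Let $\tau=\liminf_{P\to\infty}K\log P/C(P)$. Choose a sequence of codes along which $P\to\infty$, $F\to\infty$, $T\log P/F\to\tau$, and the error probability vanishes. We first extract a common message from each code, and then eliminate the private information by hashing.

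\subsubsection{A virtual receiver}
Fix a demand $\dv$ and put $v_j(t)=\sqrt{P^\delta}X_j(t)$. Write $\rnd{\cdot}$ for rounding to the nearest point of $\mathbb Z+\mathrm i\mathbb Z$. A symbol written without its time index denotes the whole sequence. We need the following form of the aligned image sets bound of Davoodi and Jafar \cite{DJ}, which we prove in Appendix \ref{app:ais}.

\begin{lemma}\label{lem:ais}
Let $V$ and $s(t)$ be functions of $\W$. Let $\eta_j(t)$ be constants with $|\eta_j(t)|\le\Delta$, and let $\theta_j\ge1$. Let $\xi=\{\xi_j(t)\}$ be independent of $\W$ and have bounded density. Define
\[
A(t)=\rnd{\textstyle\sum_j\eta_j(t)v_j(t)},\qquad B(t)=\rnd{s(t)+\textstyle\sum_j\theta_j\xi_j(t)v_j(t)} .
\]
For every $\epsilon>0$ and $P\ge1$,
\[
H(A\mid V)\le H(B\mid V,\xi)+T(\epsilon\log P+C_\epsilon),
\]
where $C_\epsilon$ depends only on $\epsilon$, $K$, $\Delta$ and the density bound.
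\end{lemma}

Let $\Gamma=\{\Gamma_j(t)\}$ be i.i.d.\ uniform on the unit disc and independent of everything else. Define
\[
S_{\dv}(t)=\rnd{\textstyle\sum_j\Gamma_j(t)v_j(t)} .
\]
This is a Gaussian integer with second moment $O(P^\delta)$, so its entropy is at most $\delta\log P+O(1)$. Since $T=o(F)$,
\begin{equation}\label{eq:common}
H(S_{\dv}\mid\Gamma)\le(\delta\tau+o(1))F .
\end{equation}
We claim that, for every user $k$,
\begin{equation}\label{eq:private}
H(W_{d_k}\mid S_{\dv},U_k,\Gamma)\le\big((1-\delta)\tau+o(1)\big)F .
\end{equation}

Let $\bar Y_k=\rnd{Y_k-Z_k}$. Each entry of $Y_k-\bar Y_k$ has second moment at most $3/2$. Comparing its differential entropy with that of the noise gives
\[
I(W_{d_k};Y_k\mid\bar Y_k,U_k,\G)\le T\log\tfrac32 .
\]
Together with Fano's inequality, this yields
\begin{equation}\label{eq:c1}
H(W_{d_k}\mid\bar Y_k,U_k,\G)=o(F).
\end{equation}

The noiseless signal can be written as
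\[
Y_k(t)-Z_k(t)=s(t)+\sum_j\theta_j\tilde G_{kj}(t)v_j(t),
\]
where $s(t)$ is a function of $\W$, $\theta_k=\sqrt{P^{1-\alpha}}$, and $\theta_j=1$ for $j\ne k$. Apply Lemma \ref{lem:ais} for each value $\eta$ of $\Gamma$, with $\xi_j=\tilde G_{kj}$ and $V=(U_k,W_{d_k})$. Since $\epsilon$ is arbitrary and $T\log P=O(F)$,
\begin{equation}\label{eq:c2}
H(S_{\dv}\mid U_k,W_{d_k},\Gamma)\le H(\bar Y_k\mid U_k,W_{d_k},\G)+o(F).
\end{equation}

For a comparison in the other direction, define
\[
Y^\circ_k(t)=\rnd{\sqrt{P^{\delta-1}}\big(Y_k(t)-Z_k(t)\big)}=\rnd{G_{kk}(t)v_k(t)+\textstyle\sum_{j\ne k}\sqrt{P^{\alpha-1}}\,G_{kj}(t)v_j(t)} .
\]
Given $Y_k^\circ(t)$, the symbol $\bar Y_k(t)$ takes at most $(\sqrt{P^{1-\delta}}+2)^2$ values. The coefficients of the $v_j(t)$ in $Y_k^\circ(t)$ are bounded. Apply Lemma \ref{lem:ais} for each value of $\G$, with $A=Y_k^\circ$, $B=S_{\dv}$, $\xi=\Gamma$ and $V=U_k$. This gives
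\begin{equation}\label{eq:c3}
H(\bar Y_k\mid U_k,\G)\le H(S_{\dv}\mid U_k,\Gamma)+(1-\delta)T\log P+o(F).
\end{equation}
From \eqref{eq:c2} and \eqref{eq:c3},
\[
I(W_{d_k};S_{\dv}\mid U_k,\Gamma)\ge I(W_{d_k};\bar Y_k\mid U_k,\G)-(1-\delta)T\log P-o(F).
\]
Both $\Gamma$ and $\G$ are independent of $\W$. By \eqref{eq:c1}, the mutual information on the right equals $H(W_{d_k}\mid U_k)-o(F)$. This proves \eqref{eq:private}.

\subsubsection{Removing the private information}
\begin{lemma}\label{lem:hash}
Fix $F$, caches of $MF$ bits, and a random variable $\Gamma$ independent of $\W$. Let $0<f<1$. Suppose that there are functions $S_{\dv}$ of $(\W,\Gamma)$ such that, for all $\dv$ and $k$,
\[
H(S_{\dv}\mid\Gamma)<RF,\qquad H(W_{d_k}\mid S_{\dv},U_k,\Gamma)<(1-f)F .
\]
Then $\Lambda(f)\le R$.
\end{lemma}
\begin{proof}
Let $F'$ be large, and take $L=\lceil F'/(fF)\rceil$ independent copies of the system. Let $\mathbf H$ be a uniformly random full-rank binary matrix with $LF$ columns and $LF-F'\ge(1-f)LF$ rows. Two distinct vectors have the same image under $\mathbf H$ with probability at most $2^{-(1-f)LF}$.

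By Slepian--Wolf coding \cite{SW}, user $k$ can recover $W^L_{d_k}$ from $(S^L_{\dv},U^L_k,\Gamma^L,\mathbf H,\mathbf HW^L_{d_k})$ with vanishing error probability. Also, given $\Gamma^L$, the sequence $S_{\dv}^L$ can be compressed to $LRF$ bits with vanishing error probability.

There are finitely many pairs $(\dv,k)$. Hence we can fix values of $\Gamma^L$, $\mathbf H$ and all $N$ hashes $\mathbf HW_1^L,\dots,\mathbf HW_N^L$ for which the sum of the conditional error probabilities still vanishes as $F'\to\infty$. These values do not depend on the demand.

Given these values, the files $W_n^L$ are independent, and each is uniform on a coset of size $2^{F'}$. We have thus built a shared-link code for files of $F'$ bits. Its normalized cache size tends to $\mu/f$ and its load tends to $R/f$. By continuity, $R^\star(\mu/f)\le R/f$.
\end{proof}

Fix $\epsilon>0$ and put $f=1-(1-\delta)\tau-\epsilon$. If $f>0$, then by \eqref{eq:common} and \eqref{eq:private}, Lemma \ref{lem:hash} applies with $R=\delta\tau+\epsilon$ to any code far enough along our sequence. Hence
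\[
\Lambda\big(1-(1-\delta)\tau-\epsilon\big)\le\delta\tau+\epsilon .
\]
This inequality is trivial if $f\le0$. Letting $\epsilon\to0$ gives $\tau\ge\tau^\star$, which completes the proof of Theorem \ref{th:equiv}.

\section{Proofs of Theorems \ref{th:main} and \ref{th:fw}}\label{sec:gdof}
\subsection{Achievability}
Let $\tau=\GNDT_{\mathrm A}$ and $f=1-(1-\delta)\tau$. By \eqref{eq:ach}, we have $a_nf-b_n\mu\le\delta\tau$ for every $n$. The MN scheme gives
\[
\Lambda(f)\le\max_n\,(a_nf-b_n\mu)^+\le\delta\tau ,
\]
with a file-wise placement. By Theorem \ref{th:equiv}, the delivery time $\GNDT_{\mathrm A}$ is achievable in both settings.

\subsection{Converse}
Put $\gamma=8/5$ for arbitrary placement and $\gamma=1$ for file-wise placement. Let $n$ attain the maximum in \eqref{eq:ach}. By \eqref{eq:o2} or \eqref{eq:o3}, we have $\gamma\Lambda(f)\ge a_nf-b_n\mu$ for every real $f$. Here the case $f\le\mu$ follows from $a_n\le b_n$. Substituting in \eqref{eq:equiv} gives
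\[
\GNDT\ge\frac{a_n-b_n\mu}{\gamma\delta+(1-\delta)a_n}.
\]
Since $a_n\ge1$,
\[
\frac{\GNDT_{\mathrm A}}{\GNDT}\le1+\frac{(\gamma-1)\delta}{\delta+(1-\delta)a_n}\le1+(\gamma-1)\delta .
\]
This proves both theorems.

\section{Conclusions}\label{sec:concl}
The GDoF of the symmetric cache-aided MISO BC with partial CSIT is determined by the shared-link tradeoff. It is known exactly under file-wise placement, and to within a factor of $8/5$ in general.

We have not determined the exact GDoF when caches code across files, and we do not claim that $8/5$ is the best constant. By Theorem \ref{th:equiv}, what remains of the centralized problem is precisely the shared-link problem. Decentralized placement and asymmetric channels are not treated here.

\appendices
\section{Proof of Lemma \ref{lem:ais}}\label{app:ais}
We condition on a value of $V$ and average over it at the end. Let $p$ be the distribution of $A$. Let $\W'$ be an independent copy of $\W$. Primes mark quantities computed from $\W'$ with the same $\xi$.

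Fix $\W$ and $\W'$, and put $D(t)=\max_j|v_j(t)-v'_j(t)|$. If $B(t)=B'(t)$, the unrounded values differ by at most $\sqrt2$. When $D(t)>0$, this confines the coefficient $\xi_j(t)$ of a maximizing index $j$ to a disc of area at most $2\pi/D(t)^2$. The centre of the disc depends only on the other coefficients at time $t$.

Apply the bounded density assumption, with bound $f_{\max}$, to these coefficients at the times where $2\pi f_{\max}<D(t)^2$. Then use $|A(t)-A'(t)|\le K\Delta D(t)+\sqrt2$. For a constant $C=C(K,\Delta,f_{\max})$, we get
\[
\Pr(B=B'\mid\W,\W')\le\prod_t\min\Big\{1,\frac{2\pi f_{\max}}{D(t)^2}\Big\}\le\chi(A-A'),\qquad\chi(x)=\prod_t\frac{C}{1+|x(t)|^2}.
\]
By Jensen's inequality applied to the average over $\xi$,
\[
H(B\mid\xi)=-\E\log\Pr(B'=B\mid\W,\xi)\ge-\E\log\sum_{x'}p(x')\chi(A-x').
\]
Introduce the weight $w(x)=\prod_t(1+|x(t)|^2)^{-\epsilon}$. A second use of Jensen's inequality gives
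\begin{align*}
H(A)-H(B\mid\xi)&\le\E\log\frac1{w(A)}+\E\log\frac{w(A)\sum_{x'}p(x')\chi(A-x')}{p(A)}\\
&\le\E\log\frac1{w(A)}+\log\sum_{x'}p(x')\sum_xw(x)\chi(x-x').
\end{align*}
The inner sum factors over $t$. Since $u^\epsilon u'\le u^{1+\epsilon}+(u')^{1+\epsilon}$ for $u,u'\ge0$, each factor is at most
\[
2C\sum_{z\in\mathbb Z+\mathrm i\mathbb Z}(1+|z|^2)^{-1-\epsilon}<\infty .
\]
After averaging over $V$, the power constraint and concavity of the logarithm give
\[
\E\log\frac1{w(A)}\le\epsilon\sum_t\log\big(1+\E|A(t)|^2\big)\le\epsilon T\big(\log P+O(1)\big).
\]
The lemma follows.

\section{Proof of Order Optimality}\label{app:gap}
We prove \eqref{eq:o2}. Put $r=K\mu$ and choose $n\in[K]$ with $n-1\le r\le n$, so that $\RMN=a_n-b_n\mu$. Let $\gamma=8/5$. We show that $\RMN\le\gamma R^\star$ in three cases, which together cover all pairs $(n,K)$.

\subsection{The Case $K\le8n/5$}
Lemma \ref{lem:chain}, convexity of $\psi_1$ and \eqref{eq:psi} show that every achievable load satisfies $R\ge e_1\ge\psi_1(0)/N\ge1-\mu$. On the other hand, $\RMN\le(K-r)/n$ holds at $r=n-1$ and at $r=n$, and hence between them. Therefore
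\[
\RMN\le\frac Kn(1-\mu)\le\gamma R^\star .
\]

\subsection{The Case $K>8n/5$ With $n\le3$, or With $n=4$ and $K\le9$}
We use the following result from \cite[Th.~2 and Sec.~IV-A]{YMA2}. For $N\ge K$, the optimal load, as a function of $M$, is at least the lower convex envelope of $(0,K)$ and the points
\begin{equation}\label{eq:YMA}
\Big(\frac{N-l}{s},\ \frac{s-1}2+\frac{l(l+1)}{2s}\Big),\qquad s\in[K],\quad l\in\{0,\dots,s-1\}.
\end{equation}
It suffices to show that none of these points lies below the line $(a_n-b_nM/N)/\gamma$. For $(0,K)$, this follows from $a_n\le K$. For the points \eqref{eq:YMA}, we have $(N-l)/N\ge1-l/K$, so it is enough that
\[
\Xi:=\big[\gamma s(s-1)-2a_ns+2b_n\big]+\big[\gamma l(l+1)-2b_nl/K\big]\ge0 .
\]

Suppose that $n\le3$, and put $y=(K+1)/(n+1)$. Then $a_n=2y-1$, $b_n=Ky/n$ and $K=(n+1)y-1$. The condition $K>8n/5$ implies $y\ge3/2$. Minimizing $\Xi$ over real $s$ and $l$ gives
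\[
4\gamma\,\Xi\ge8\gamma b_n-(\gamma+2a_n)^2-\Big(\frac{2y}n-\gamma\Big)^2=
\begin{cases}
\frac{28}5y^2-\frac{16}5y-\frac{68}{25},&n=1,\\[3pt]
\frac{11}5y^2-\frac{68}{25},&n=2,\\[3pt]
\frac{28}{45}y^2+\frac{16}{15}y-\frac{68}{25},&n=3.
\end{cases}
\]
These polynomials are increasing for $y\ge3/2$. At $y=3/2$ they equal $5.08$, $2.23$ and $0.28$, respectively. Hence $\Xi\ge0$.

Suppose that $n=4$ and $K\le9$. The first bracket of $\Xi$ equals $(4s-K)(4s-K-1)/10$, which is non-negative because its factors are consecutive integers. The second bracket is non-negative because $2b_4/K=(K+1)/10\le1$.

\subsection{The Case $K>8n/5$ With $n\ge5$, or With $n=4$ and $K\ge10$}
Put $\vartheta=r-n+1\in[0,1]$. Direct calculation gives
\[
\RMN=m-1+\frac{m\,\vartheta(1-\vartheta)}{n(n+1)} .
\]
Since $m/(m-1)=(K+1)/(K-r)\le(K+1)/(K-n)$, it follows that
\[
\RMN\le(m-1)(1+\zeta),\qquad\zeta=\frac{K+1}{4n(n+1)(K-n)} .
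\]
The quantity $\zeta$ decreases in $K$, and we bound it as follows.
\begin{itemize}
\item If $n=4$, then $K\ge10$ and $\zeta\le11/480$.
\item If $n=5$, then $K\ge9$ and $\zeta\le1/48$.
\item If $n\ge6$, then $(K+1)/(K-n)<1+5(n+1)/(3n)<3$, so $\zeta<1/56$.
\end{itemize}
In every case $\zeta\le3/125$. By \eqref{eq:o1},
\[
\RMN\le\frac{128}{125}\cdot\frac{25}{16}\,R^\star=\frac85\,R^\star .
\]
This completes the proof of Theorem \ref{th:outer}.

\begin{thebibliography}{99}
\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 5, 2014.
\bibitem{WTP} K. Wan, D. Tuninetti, and P. Piantanida, ``An index coding approach to caching with uncoded cache placement,'' arXiv:2001.04810.
\bibitem{YMA1} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' arXiv:1609.07817.
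\bibitem{WLG} C.-Y. Wang, S. H. Lim, and M. Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690.
\bibitem{GR} H. Ghasemi and A. Ramamoorthy, ``Improved lower bounds for coded caching,'' arXiv:1501.06003.
\bibitem{WBW} C.-Y. Wang, S. Saeedi Bidokhti, and M. Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834.
\bibitem{YMA2} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 1, 2019; arXiv:1702.04563.
\bibitem{Tun} D. Tuninetti, ``Hotplug coded caching: Uncoded versus row-wise coded placements,'' arXiv:2611.03045, 2026.
\bibitem{PJC} E. Piovano, H. Joudeh, and B. Clerckx, ``Generalized degrees of freedom of the symmetric cache-aided MISO broadcast channel with partial CSIT,'' arXiv:1712.05244.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 10, 2016.
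\bibitem{DYJ} A. Gholami Davoodi, B. Yuan, and S. A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203.
\bibitem{ZE} J. Zhang and P. Elia, ``Fundamental limits of cache-aided wireless BC: Interplay of coded-caching and CSIT feedback,'' arXiv:1511.03961.
\bibitem{BE} A. Bazco-Nogueras and P. Elia, ``Rate-memory trade-off for the cache-aided MISO broadcast channel with hybrid CSIT,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2020.
\bibitem{Cao} D. Cao, D. Zhang, P. Chen, N. Liu, W. Kang, and D. G\"und\"uz, ``Coded caching with heterogeneous cache sizes and link qualities: The two-user case,'' arXiv:1802.02706.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 4, 1973.
\end{thebibliography}
\end{document}
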